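\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\var}{\operatorname{var}}

\begin{document}

\title{\bf Near-optimal selection of the robustness parameter in bias-corrected small area predictors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Outlier-robust small area predictors include a bias correction whose robustness parameter trades bias against variance. The best value depends on the tails of the population, about which a small sample says little. This paper determines, up to a narrow margin, the cost of not knowing it. We study an explicit area-time specific choice under which the most influential sampled unit in each tail represents only itself. Under Poisson sampling with arbitrary inclusion probabilities, its mean squared error (MSE) is at most $2.05$ times the risk of an oracle that knows the whole population and downweights each unit optimally. This holds for every finite population and every sample size. For residuals of one sign, the oracle risk is the smallest attainable MSE of a downweighted estimator. No estimator of any kind can achieve the factor $1.85$, and the standard conditional bias and plug-in rules achieve no finite factor. Oracle inequalities are also obtained for negatively correlated designs and for Searls' classical winsorization problem, where the same two constants appear.
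\end{abstract}

\section{Introduction}

Survey variables such as income or turnover contain large values that are correctly recorded and have counterparts among the non-sampled units. Chambers (1986) called them representative outliers. They are particularly harmful in small area estimation (SAE), where one observation can determine the estimate of an area (Rao and Molina, 2015). Predictors based on a robust fit, such as the M-quantile predictors of Chambers and Tzavidis (2006), are stable but biased. It is therefore usual to add a weighted sum of clipped residuals (Chambers et al., 2014). The clipping level, or robustness parameter, decides how much bias is exchanged for variance.

The choice of this level is an old problem. Searls (1966) showed that a suitably winsorized mean has smaller MSE than the sample mean, and Kokic and Bell (1994) derived optimal cutoffs for stratified samples. These cutoffs depend on the unknown population. Among the data-driven alternatives, Hidiroglou and Srinath (1981) considered reduced weights for the large units, including weight one. Fuller (1991) and Rivest (1994) studied winsorization at extreme order statistics for classes of skewed distributions. Beaumont, Haziza and Ruiz-Gazen (2013) proposed minimizing the largest estimated conditional bias, an idea brought to SAE by Dongmo Jiongo, Haziza and Duchesne (2013). Recently, Bugallo, Morales, Salvati and Schirripa Spagnolo (2024) introduced temporal M-quantile predictors and selected an area-time specific parameter by minimizing an estimated MSE. To our knowledge, none of these rules comes with a bound, valid for all populations, that compares its MSE with the MSE at the best parameter.

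Related guarantees exist for independent and identically distributed (i.i.d.) data. Lugosi and Mendelson (2021) proved optimal deviation bounds for trimmed means, and Orenstein (2022) analysed adaptive winsorization in importance sampling. Dang, Lee, Song and Valiant (2023) showed that the median of means attains, up to constants, an optimal error for each individual distribution. These results concern a prescribed confidence level. They suggest that adaptation may cost only a constant factor, but they do not treat the MSE or unequal probability sampling, and they do not locate the constant.

The first aim of this paper is to prove an oracle inequality for a data-driven robustness parameter, with no distributional assumptions. The rule removes the largest positive and the largest negative conditional bias from the direct estimator. This is twice the correction of Beaumont et al. (2013), and the doubling turns an unbounded ratio to the oracle risk into a ratio of at most $2.05$. Discounting an extreme observation is a classical device, so the contribution lies in the guarantee.

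The second aim is to show that little more can be achieved. We prove that no estimator attains the factor $1.85$. In terms of root-MSE, the price of not knowing the robustness parameter thus lies between $1.36$ and $1.44$, and the guarantee of the proposed rule is within $6\%$ of the best possible one.

The paper is organized as follows. Section \ref{sec.pred} introduces the predictors and the oracle risk. Section \ref{sec.sel} presents the selection rule, the two main theorems and a comparison with earlier rules. Section \ref{sec.other} treats other sampling schemes, and Section \ref{sec.conc} gives the conclusions. The Supplementary Material has three sections. Section A proves the oracle inequality, Section B proves the lower bound and Section C proves the extensions.

\section{Robust bias-corrected predictors}\label{sec.pred}

Let $U_{dt}$ be the population of area $d$ at time period $t$, let $s_{dt}$ be its sample and let $Y_{dt}=\sum_{j\in U_{dt}}y_{dtj}$. The results for totals apply to means after division by the population size. Each unit has a prediction $m_{dtj}$. It may come, for example, from a time-weighted M-quantile model fitted to earlier periods and other areas. The choice $m_{dtj}=0$ is allowed. We assume that
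\begin{itemize}
\item[(S1)] The sample $s_{dt}$ is independent of the data used to compute the $m_{dtj}$.
\item[(S2)] The units of $U_{dt}$ are selected independently, with known probabilities $0<\pi_{dtj}<1$ (Poisson sampling).
\end{itemize}
Expectations are taken over $s_{dt}$, with the population and the predictions held fixed. Hence the fitted model need not be correct, and the dependence of the target variable over time and between areas is arbitrary. From now on we omit $d$ and $t$, and write
\[
r_j=y_j-m_j,\qquad o_j=\frac{\pi_j}{1-\pi_j},\qquad z_j=\frac{r_j}{o_j}=\Big(\frac1{\pi_j}-1\Big)r_j .
\]
The direct (difference) estimator and its variance are
\[
\hat Y^{dir}=\sum_{j\in U}m_j+\sum_{j\in s}\frac{r_j}{\pi_j},\qquad V=\sum_{j\in U}o_jz_j^2,
\]
and $z_j=E[\hat Y^{dir}\mid j\in s]-Y$ is the conditional bias of unit $j$. For robustness parameters $c_-,c_+\in[0,\infty]$, the robust bias-corrected predictor is
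\begin{equation}\label{bc}
\hat Y^{bc}=\sum_{j\in s}y_j+\sum_{j\in U-s}m_j+\sum_{j\in s}\phi(z_j),\qquad
\phi(z)=\max\{-c_-,\min(z,c_+)\}.
\end{equation}
With equal probabilities and $c_-=c_+$, this is the form used by Chambers et al. (2014) and Bugallo et al. (2024).

\subsection{The oracle risk}

We compare with a larger class, in which each unit has its own downweighting factor:
\begin{equation}\label{lam}
\hat Y(\lambda)=\sum_{j\in U}m_j+\sum_{j\in s}\lambda_j\frac{r_j}{\pi_j},\qquad \lambda\in[0,1]^U .
\end{equation}
The vector $\lambda$ may depend on the entire population, but not on $s$. The class contains \eqref{bc} for all fixed $c_\pm$, and winsorization at any unit-specific cutoffs. Let $r^+=\max(r,0)$ and $r^-=\max(-r,0)$. Then
\[
MSE(\hat Y(\lambda))=V(\lambda)+\{B_+(\lambda)-B_-(\lambda)\}^2,
\]
where $V(\lambda)=\sum_Uo_j\lambda_j^2z_j^2$ and $B_\pm(\lambda)=\sum_U(1-\lambda_j)r_j^\pm$. We define the oracle risk as
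\begin{equation}\label{oracle}
R^*=\min_{\lambda\in[0,1]^U}\big\{V(\lambda)+B_+^2(\lambda)+B_-^2(\lambda)\big\}.
\end{equation}
If the residuals have one sign, as when $y_j\ge0$ and $m_j=0$, then $R^*$ is exactly the smallest MSE in the class \eqref{lam}. In general, $R^*$ does not exceed the MSE of any member that downweights only one tail.

The oracle is denied only the cancellation between the biases of the two tails, and some restriction of this kind is necessary. To see why, let $m_j=0$, $\pi_j=\pi$ and $N=\mathrm{card}(U)$. If the $y_j$ sum to zero, then $\lambda=0$ has zero MSE. Every sample other than a census is compatible with such a population. An estimator with a finite ratio to $\min_\lambda MSE(\hat Y(\lambda))$ must therefore return zero on all these samples. For $y_j\equiv1$, its MSE is then at least $N^2(1-\pi^N)$, whereas $V=N(1-\pi)/\pi$.

\section{Selection of the robustness parameter}\label{sec.sel}

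Let $z^{\max}=\max_{j\in s}z_j^+$ and $z^{\min}=-\max_{j\in s}z_j^-$, both being zero if $s$ is empty. We select $\hat c_+$ and $\hat c_-$ as the smallest non-negative solutions of
\begin{equation}\label{chat}
\sum_{j\in s}(z_j-\hat c_+)^+=z^{\max},\qquad \sum_{j\in s}(-z_j-\hat c_-)^+=-z^{\min}.
\end{equation}
Solutions exist, since each left-hand side decreases continuously to zero from a value at least equal to the right-hand side. With these parameters, the predictor \eqref{bc} becomes
\begin{equation}\label{ad}
\hat Y^{ad}=\hat Y^{dir}-z^{\max}-z^{\min}.
\end{equation}
Equivalently, the most influential residual of each sign receives weight one, and all the others keep their sampling weights. No scale estimate or numerical search is needed.

\subsection{Oracle inequality}

\begin{theorem}\label{th.upper}\normalfont
Under (S1) and (S2), for every finite population and all inclusion probabilities,
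\[
MSE(\hat Y^{ad})\le 2.05\,R^*\qquad\text{and}\qquad MSE(\hat Y^{ad})\le 1.34\,V.
\]
Moreover, if $\zeta=\max_{j\in U}|z_j|$, then $MSE(\hat Y^{ad})\le(\sqrt V+\zeta)^2$ and $R^*\ge V-2\zeta^2$.
\end{theorem}
\begin{proof}
The proof is given in Section A of the Supplementary Material.
\end{proof}

The first inequality has no remainder term and holds in each area and period separately. The second limits the loss relative to the direct estimator to $16\%$ in root-MSE, while the gain can be arbitrarily large. The last two show that the first bound can be replaced by $(1+o(1))R^*$ when no single unit is influential, that is, when $\zeta^2/V\to0$.

\subsection{A lower bound for all estimators}

Here an estimator is any function of the sampled labels and values. It may depend on the design and on the population size.

\begin{theorem}\label{th.lower}\normalfont
There exist $N$ and $\pi\in(0,1)$ with the following property. Under Poisson sampling from $N$ units with $\pi_j=\pi$ and $m_j=0$, every estimator $\hat Y$ satisfies
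\[
MSE(\hat Y)>1.85\,R^*
\]
for some population with non-negative values.
\end{theorem}
\begin{proof}
The proof is given in Section B of the Supplementary Material.
\end{proof}

The proof exposes the conflict that every rule faces. Two large values in the sample may come from a frequent type of unit, and should then be expanded. They may also be two very rare units selected by accident, and should then be discounted. The conflict is repeated at every scale.

\subsection{Comparison with earlier rules}

Let $\pi_j=\pi$ and consider a population with a single non-zero residual $r$, so that $R^*=(1-\pi)r^2$. If a rule retains a fraction $a$ of the conditional bias of that unit whenever it is sampled, then
\begin{equation}\label{lone}
\frac{MSE}{R^*}=1+a^2\,\frac{1-\pi}{\pi}.
\end{equation}
A ratio that stays bounded as $\pi\to0$ therefore requires that an isolated outlier be almost completely discounted. The direct estimator has $a=1$. The estimator $\hat Y^{dir}-\frac12(\min_sz_j+\max_sz_j)$ of Beaumont et al. (2013) has $a=1/2$ as soon as one other unit is sampled. Both have unbounded ratios.

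With the fitted model held fixed, the criterion of Bugallo et al. (2024) amounts to minimizing
\[
\sum_{j\in s}\phi^2(z_j)+\Big(\hat B+\sum_{j\in s}\phi(z_j)\Big)^2
\]
over $c_-=c_+$, where $\hat B$ estimates the bias of the uncorrected predictor. If $\hat B$ is the residual-based estimate $-\sum_sz_j$, an isolated outlier receives $a=1/2$, and \eqref{lone} applies. If $\hat B$ is determined by the fixed fit, comparison with $c_\pm=0$ shows that the selected correction is at most $2|\hat B|$ in absolute value. For $r_j\equiv r\to\infty$, the limiting ratio is then at least $N\pi(1-\pi)$. It is unbounded in both cases.

Table \ref{tab} illustrates the trade-off for a population whose non-zero residuals are all equal. Let $\mu$ be their expected number in the sample and let $\pi\to0$. The sampled number is then Poisson, and in units of $z_j^2$ the oracle risk is $\mu^2/(1+\mu)$. The half correction does somewhat better than \eqref{ad} when outliers are common, and much worse when they are rare.

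\begin{table}[h]
\centering
\begin{tabular}{|l|c|rrrr|}
\hline
Rule & MSE & $\mu=0.01$ & $0.1$ & $1$ & $10$\\
\hline
Direct & $\mu$ & 101.00 & 11.00 & 2.00 & 1.10\\
Half correction & $(\mu+\frac14)(1-e^{-\mu})$ & 26.13 & 3.66 & 1.58 & 1.13\\
$\hat Y^{ad}$ & $1+\mu-(1+2\mu)e^{-\mu}$ & 1.51 & 1.56 & 1.79 & 1.21\\
\hline
\end{tabular}
\caption{Limiting MSE and its ratio to the oracle risk.}\label{tab}
\end{table}

\section{Other sampling schemes}\label{sec.other}

\subsection{Negatively correlated designs}

Let $\pi_{ij}$ denote the second-order inclusion probabilities. The next result covers simple and stratified random sampling without replacement. The benchmark is still \eqref{oracle}, calculated from the $\pi_j$. It may exceed the oracle MSE under the actual design.

\begin{theorem}\label{th.neg}\normalfont
Assume (S1), $0<\pi_j<1$, and $\pi_{ij}\le\pi_i\pi_j$ for all $i\ne j$. Then $MSE(\hat Y^{ad})\le12R^*$. If the residuals have one sign, $MSE(\hat Y^{ad})\le6R^*$.
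\end{theorem}
\begin{proof}
The proof is given in Section C.1 of the Supplementary Material.
\end{proof}

\subsection{Independent and identically distributed residuals}

Under a model-based approach, the residuals $r_1,\dots,r_n$ of a subdomain are often taken to be i.i.d., and the bias correction is an estimator of their mean $\mu$. This is the problem of Searls (1966). The MSE of the best winsorized mean is
\[
R_n^*=\inf_{c\in\mathbb R}\Big\{\frac1n\var\big(\min(r_1,c)\big)+\big(E(r_1-c)^+\big)^2\Big\}.
\]
The counterpart of \eqref{ad} is the mean $\tilde r$ of the $n-1$ smallest observations.

\begin{theorem}\label{th.iid}\normalfont
Let $n\ge2$ and $E|r_1|<\infty$. Then
\[
E(\tilde r-\mu)^2\le\frac{(2n-1)(3n-2)}{2(n-1)^2}\,R_n^*,
\]
and for $n\ge4$ also
\[
E(\tilde r-\mu)^2\le2.05\Big(\frac n{n-3}\Big)^2R_n^*.
\]
For all sufficiently large $n$, every estimator of $\mu$ has MSE greater than $1.85R_n^*$ under some finitely supported distribution on $[0,\infty)$.
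\end{theorem}
\begin{proof}
The proof is given in Sections B.3 and C.2 of the Supplementary Material.
\end{proof}

No second moment of the upper tail is required. For $n=5$, the subdomain sample size in the simulations of Bugallo et al. (2024), the first constant is below $3.66$.

\section{Conclusions}\label{sec.conc}

The robustness parameter of a bias-corrected predictor can be selected from the sample of a single subdomain at a bounded cost, whatever the population and the temporal dependence. Under Poisson sampling, the smallest possible cost is a factor between $1.85$ and $2.05$ in MSE, and the closed-form predictor \eqref{ad} achieves the upper value. The same interval holds for Searls' problem as the sample size increases.

Several questions remain open. We have not determined the exact constant, and the constants of Theorem \ref{th.neg} are probably far from sharp. Assumption (S1) excludes fitting the model with the current sample of the subdomain itself. Finally, the bounds apply to each subdomain and not to sums of subdomain predictors, whose biases accumulate. For an aggregate, the rule should be applied to the aggregate sample.

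\section*{References}
\begin{itemize}\setlength\itemsep{0pt}
\item[] Beaumont, J.-F., Haziza, D., Ruiz-Gazen, A. (2013). A unified approach to robust estimation in finite population sampling. {\it Biometrika 100}, 555--569.
\item[] Bugallo, M., Morales, D., Salvati, N., Schirripa Spagnolo, F. (2024). Temporal M-quantile models and robust bias-corrected small area predictors. arXiv:2407.09062.
\item[] Chambers, R. (1986). Outlier robust finite population estimation. {\it Journal of the American Statistical Association 81}, 1063--1069.
\item[] Chambers, R., Chandra, H., Salvati, N., Tzavidis, N. (2014). Outlier robust small area estimation. {\it Journal of the Royal Statistical Society B 76}, 47--69.
\item[] Chambers, R., Tzavidis, N. (2006). M-quantile models for small area estimation. {\it Biometrika 93}, 255--268.
\item[] Dang, T., Lee, J.C.H., Song, M., Valiant, P. (2023). Optimality in mean estimation: beyond worst-case, beyond sub-Gaussian, and beyond $1+\alpha$ moments. {\it Advances in Neural Information Processing Systems 36}.
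\item[] Dongmo Jiongo, V., Haziza, D., Duchesne, P. (2013). Controlling the bias of robust small-area estimators. {\it Biometrika 100}, 843--858.
\item[] Fuller, W.A. (1991). Simple estimators for the mean of skewed populations. {\it Statistica Sinica 1}, 137--158.
\item[] Hidiroglou, M.A., Srinath, K.P. (1981). Some estimators of a population total from simple random samples containing large units. {\it Journal of the American Statistical Association 76}, 690--695.
\item[] Kokic, P.N., Bell, P.A. (1994). Optimal winsorizing cutoffs for a stratified finite population estimator. {\it Journal of Official Statistics 10}, 419--435.
\item[] Lugosi, G., Mendelson, S. (2021). Robust multivariate mean estimation: the optimality of trimmed mean. {\it Annals of Statistics 49}, 393--410.
\item[] Orenstein, P. (2022). Robust importance sampling with adaptive winsorization. {\it Bernoulli 28}, 2862--2873.
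\item[] Rao, J.N.K., Molina, I. (2015). {\it Small Area Estimation}, 2nd ed. Wiley.
\item[] Rivest, L.-P. (1994). Statistical properties of Winsorized means for skewed distributions. {\it Biometrika 81}, 373--383.
\item[] Searls, D.T. (1966). An estimator for a population mean which reduces the effect of large true observations. {\it Journal of the American Statistical Association 61}, 1200--1204.
\end{itemize}

\clearpage
\appendix
\numberwithin{equation}{section}
\begin{center}{\LARGE\bf Supplementary Material}\end{center}

\section{Oracle inequality under Poisson sampling}

In Sections A.1--A.3 all residuals are positive. We label the units so that $z_1\ge\dots\ge z_N>0$, and we write
\[
O_k=\sum_{j\le k}o_j,\qquad G_k=\sum_{j\le k}o_jz_j,\qquad S_k=\prod_{j\le k}(1+o_j)^{-1},
\]
with $O_0=G_0=0$ and $S_0=1$. Thus $S_k$ is the probability that none of the first $k$ units is sampled, and
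\begin{equation}\label{Sbounds}
e^{-O_k}\le S_k\le(1+O_k)^{-1},\qquad o_kS_k=S_{k-1}-S_k .
\end{equation}

\subsection{Exact expressions of the two risks}

Put $a_j=\lambda_jz_j\in[0,z_j]$. The objective in \eqref{oracle} is the convex function $\sum o_ja_j^2+\{\sum o_j(z_j-a_j)\}^2$. Its optimality conditions are met at $a_j=g_j:=\min(z_j,c)$, where $c\in(0,z_1)$ is the unique solution of $c=\sum o_j(z_j-c)^+$. With $h_j=z_j-g_j$, we obtain
\begin{equation}\label{Rstar}
\sum_jo_jh_j=c,\qquad R^*=\sum_jo_jg_j^2+c^2=V-\sum_jo_jz_jh_j .
\end{equation}

Let $I_j$ be the inclusion indicators and let $K$ be the first sampled label, with $K=N+1$ if $s$ is empty. The prediction error is
\begin{equation}\label{err}
\hat Y^{ad}-Y=-G_{K-1}+\sum_{j>K}\Big(\frac{I_j}{\pi_j}-1\Big)o_jz_j .
\end{equation}
Given $K$, the terms of the last sum are independent, with mean zero and variances $o_jz_j^2$. Hence the bias is non-positive, and the MSE equals
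\[
\sum_kS_k(G_k^2-G_{k-1}^2)+\sum_k(1-S_{k-1})o_kz_k^2 .
\]
As $S_{k-1}=(1+o_k)S_k$, this simplifies to
\begin{equation}\label{M}
M(z)=\sum_{k=1}^No_kz_k\big\{(1-S_k)z_k+2S_kG_{k-1}\big\}.
\end{equation}
With the labels held fixed, \eqref{err} is linear in $z$, so $M$ is a convex quadratic form on $\mathbb R^N$.

Let $\mathbf 1_m$ be the indicator vector of the first $m$ labels. From \eqref{Sbounds} and summation by parts,
\[
\sum_{k\le m}o_kS_k=1-S_m,\qquad \sum_{k\le m}o_kS_kO_{k-1}=1-S_m(1+O_m).
\]
Therefore the symmetric bilinear form associated with $M$ satisfies, for $m\le l$,
\begin{equation}\label{kernel}
M(\mathbf 1_m,\mathbf 1_l)=O_m(1-S_l)+1-S_m(1+O_m).
\end{equation}
We will also use the inequality
\begin{equation}\label{pade}
e^{-u}\ge\frac{6-2u}{6+4u+u^2},\qquad u\ge0,
\end{equation}
which follows from $(6-2u)e^u=\sum_{k\ge0}(6-2k)u^k/k!\le6+4u+u^2$.

\subsection{Part I: The units below the oracle cutoff}

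The following lemma is a discrete inequality of Hardy type. It is proved by telescoping with the function
\[
\omega(x)=0.48x^2+0.05x^4 .
\]

\begin{lemma}\label{lem.tail}\normalfont
For every $z\in\mathbb R^N$ and $0\le m\le N$,
\[
\sum_{k>m}o_kz_k\big\{(1-S_k)z_k+2S_kG_{k-1}\big\}\le2.05\sum_{k>m}o_kz_k^2+\omega(S_m)G_m^2 .
\]
\end{lemma}
\begin{proof}
It suffices to prove that the $k$-th term on the left is at most
\[
2.05\,o_kz_k^2+\omega(S_{k-1})G_{k-1}^2-\omega(S_k)G_k^2 .
\]
Write $o=o_k$, $x=S_k$ and $\Delta=\omega((1+o)x)-\omega(x)>0$, and note that $(1+o)x\le1$. We must show that
\[
o\{1.05+x-o\,\omega(x)\}z_k^2-2o\{x+\omega(x)\}z_kG_{k-1}+\Delta G_{k-1}^2\ge0 .
\]
This holds if $o\{x+\omega(x)\}^2\le\Delta\{1.05+x-o\,\omega(x)\}$. Let $P=0.96+0.2x^2$. Since $\Delta\ge ox^2(P+0.48o)$, it is enough to prove
\begin{equation}\label{disc}
(1+0.48x+0.05x^3)^2\le(P+0.48o)\{1.05+x-o\,\omega(x)\}.
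\end{equation}
We have $P\le1.16$ and $\omega(x)\le0.53x^2$, so that
\[
\omega(x)(P+0.48o)\le0.53\cdot1.16\,x^2(1+o)\le0.615x\le0.48(1.05+x).
\]
The right-hand side of \eqref{disc} is therefore at least $P(1.05+x)$. Finally,
\begin{align*}
P(1.05+x)&-(1+0.48x+0.05x^3)^2\\
&=0.008-0.0204x^2+0.1x^3-0.048x^4-0.0025x^6\\
&\ge0.008-0.0204x^2+0.0495x^3 .
\end{align*}
The negative term is dominated by the first term if $x\le1/2$, and by the last term if $x\ge1/2$.
\end{proof}

\subsection{Part II: The units above the oracle cutoff}

\begin{lemma}\label{lem.head}\normalfont
If $u>0$ and $e^{-u}\le x\le(1+u)^{-1}$, then
\[
(1+u)\Big\{\frac{1+u-(1+2u)x}{u^2}+\omega(x)\Big\}\le2.05 .
\]
\end{lemma}
\begin{proof}
Replace $\omega(x)$ by its upper bound $0.53x^2$. The resulting expression is convex in $x$, so only the endpoints need to be checked. At $x=(1+u)^{-1}$ it equals $1+0.53/(1+u)$. At $x=e^{-u}$, we use \eqref{pade} and $e^{2u}\ge(1+u)(1+u+u^2)$ to bound it by
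\[
1+\frac{6u+3}{6+4u+u^2}+\frac{0.53}{1+u+u^2}.
\]
Subtracting this from $2.05$ and multiplying by both denominators gives
\[
u^2(1.05u^2-0.75u+0.2)+(1.82u^2-0.62u+0.12).
\]
Both quadratics have negative discriminant, so this is positive.
\end{proof}

We can now prove that $M(z)\le2.05R^*$. The sequence $h_j$ is non-increasing. Put $h_{N+1}=0$ and $\alpha_m=(h_m-h_{m+1})O_m/c\ge0$. By \eqref{Rstar}, $\sum\alpha_m=1$ and
\[
z=\sum_m\alpha_mz^{(m)},\qquad z^{(m)}=g+\frac c{O_m}\mathbf 1_m .
\]
By convexity, it suffices to bound $M(z^{(m)})$ when $\alpha_m>0$. In that case $z_m>c$, so $g_k=c$ for $k\le m$.

Write $u=O_m$ and $x=S_m$. The first $m$ coordinates of $z^{(m)}$ equal $c(1+u)/u$, and the corresponding $G_m$ is $c(1+u)$. We evaluate the first $m$ terms of \eqref{M} by \eqref{kernel} with $l=m$, and bound the others by Lemma \ref{lem.tail}. Lemma \ref{lem.head} and \eqref{Sbounds} then give
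\begin{align*}
M(z^{(m)})&\le c^2(1+u)^2\Big\{\frac{1+u-(1+2u)x}{u^2}+\omega(x)\Big\}+2.05\sum_{k>m}o_kg_k^2\\
&\le2.05\Big\{c^2+uc^2+\sum_{k>m}o_kg_k^2\Big\}=2.05R^* .
\end{align*}

Next we compare with $V$. By \eqref{Sbounds} and \eqref{pade}, again with $u=O_m$,
\[
1-S_m(1+u)\le\frac{3u^2}{6+4u+u^2}\le\frac{3u}{4+2\sqrt6}\le0.34u .
\]
Hence \eqref{kernel} is at most $1.34\,O_m=1.34\sum_{j\le\min(m,l)}o_j$. As $z$ is a non-negative combination of the vectors $\mathbf 1_m$, it follows that $M(z)\le1.34V$. Lastly, \eqref{Rstar} gives $R^*\ge V-z_1c\ge V-z_1^2$.

\subsection{Final expression for residuals of both signs}

Units with zero residual play no role. The error of $\hat Y^{ad}$ is $e_+-e_-$, where $e_\pm$ is the error \eqref{err} for the residuals $r_j^\pm$. The two errors depend on disjoint sets of units, so they are independent. Both have non-positive mean. Therefore
\[
MSE(\hat Y^{ad})=Ee_+^2+Ee_-^2-2\,Ee_+\,Ee_-\le Ee_+^2+Ee_-^2 .
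\]
Both $R^*$ and $V$ are the sums of the corresponding quantities for $r^+$ and $r^-$. This proves the first two inequalities of Theorem \ref{th.upper}, and also $R^*\ge V-2\zeta^2$. The remaining one follows from $|z^{\max}+z^{\min}|\le\zeta$ and Minkowski's inequality. \qed

\section{Lower bound for all estimators}

A \emph{profile} is a finitely supported function $\nu:\{1,2,\dots\}\to[0,\infty)$. Under $E_\nu$, let $\mathbf K=(K_v)_{v\ge1}$ consist of independent Poisson counts with means $\nu(v)$. We define $T(\nu)=\sum_vv\,\nu(v)$ and
\[
R(\nu,c)=\sum_v\nu(v)\min(v,c)^2+\Big\{\sum_v\nu(v)(v-c)^+\Big\}^2 .
\]

\subsection{Reduction to Poisson counts}

\begin{lemma}\label{lem.red}\normalfont
Suppose that, for every $N$ and $\pi$, some estimator has $MSE\le\rho R^*$ for all non-negative populations. Then there is a function $F$ on finitely supported count vectors such that
\begin{equation}\label{limit}
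E_\nu\{F(\mathbf K)-T(\nu)\}^2\le\rho R(\nu,c)\qquad\text{for all profiles }\nu\text{ and all }c\ge0.
\end{equation}
\end{lemma}
\begin{proof}
Fix $\pi$. For large $N$, associate with $\nu$ the population that has $\lfloor\nu(v)/\pi\rfloor$ values equal to $\pi v$, for each $v$, and zeros otherwise. Denote its total by $T_\pi(\nu)$. The factors $\lambda_j=\min(1,c/v)$ show that $R^*\le R(\nu,c)$. We assign the values to the labels uniformly at random, which preserves the assumed risk bound.

Let $K_v$ be the number of sampled values equal to $\pi v$. Given $s$ and $\mathbf K=\mathbf k$, the values are arranged uniformly over $s$, whatever $\nu$ is. Let $\mathcal E$ be the event $|\mathrm{card}(s)-N\pi|\le N^{2/3}$. Let $F_{N,\pi}(\mathbf k)$ be the average of the estimator over these arrangements, and over $s$ drawn from the design conditionally on $\mathcal E$. This quantity does not depend on $\nu$.

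As $N\to\infty$, we have $P(\mathcal E)\to1$. The hypergeometric probability $P(\mathbf K=\mathbf k\mid s)$ converges, uniformly on $\mathcal E$, to a product $P_{\pi,\nu}(\mathbf k)$ of binomial probabilities. By Jensen's inequality, for every finite set $\mathcal K$ of count vectors,
\[
(1-o(1))\sum_{\mathbf k\in\mathcal K}P_{\pi,\nu}(\mathbf k)\{F_{N,\pi}(\mathbf k)-T_\pi(\nu)\}^2\le\rho R(\nu,c).
\]
Each $\mathbf k$ has positive probability under some profile, so $F_{N,\pi}(\mathbf k)$ is bounded in $N$. There are countably many $\mathbf k$, and a diagonal subsequence gives a limit $F_\pi$ satisfying the same inequality without the $o(1)$ term. As $\pi\to0$, the binomial probabilities tend to Poisson probabilities and $T_\pi(\nu)\to T(\nu)$. A second diagonal subsequence gives $F$, and letting $\mathcal K$ increase gives \eqref{limit}.
\end{proof}

\subsection{A sequence of scales}

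We show that \eqref{limit} implies $\rho>1.85$. Together with Lemma \ref{lem.red}, this proves Theorem \ref{th.lower}.

Let $L$ be a large integer, $v_j=L^j$, $\epsilon=1.5/L$ and $p_k(t)=e^{-t}t^k/k!$. All $O(\cdot)$ terms refer to $L\to\infty$ and are uniform in $j\ge0$. Consider two profiles, both with mass $2$ at each of $v_0,\dots,v_{j-1}$:
\begin{itemize}
\item $\nu_j$ has, in addition, mass $1$ at $v_j$;
\item $\nu_j'$ has, in addition, mass $2$ at $v_j$ and mass $\epsilon$ at $v_{j+1}$.
\end{itemize}
With $\eta_j=2\sum_{i<j}v_i/v_j=O(1/L)$, direct calculation gives
\begin{align*}
T(\nu_j)&=(1+\eta_j)v_j,&R(\nu_j,0.5v_j)&=\{0.5+O(1/L)\}v_j^2,\\
T(\nu_j')&=(3.5+\eta_j)v_j,&R(\nu_j',1.5v_j)&=\{4.25+O(1/L)\}v_j^2 .
\end{align*}
Define $f_j(k)=v_j^{-1}E_{\nu_j}[F(\mathbf K)\mid K_{v_j}=k]$. Under $\nu_j'$, the conditional mean of $F$ given $K_{v_{j+1}}=0$ and $K_{v_j}=k$ is $v_jf_j(k)$. The conditional mean given only $K_{v_{j+1}}=k$ is $v_{j+1}f_{j+1}(k)$, because $\nu_j'$ and $\nu_{j+1}$ agree below $v_{j+1}$. Jensen's inequality and \eqref{limit} now yield
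\begin{equation}\label{ineqA}
\sum_kp_k(1)\{f_j(k)-1-\eta_j\}^2\le0.5\rho+O(1/L)
\end{equation}
and
\begin{multline}\label{ineqB}
e^{-\epsilon}\sum_kp_k(2)\{f_j(k)-3.5-\eta_j\}^2\\
+p_2(\epsilon)\{Lf_{j+1}(2)-3.5-\eta_j\}^2\le4.25\rho+O(1/L).
\end{multline}
In the same way, $p_k(\epsilon)\{Lf_{j+1}(k)-3.5-\eta_j\}^2=O(1)$ for $k=0,1$. Hence $f_j(0)$ and $f_j(1)$ are $O(L^{-1/2})$ for all $j\ge1$. By \eqref{ineqA}, $f_j(k)=O(1)$ for $k\le4$. In particular, the second term of \eqref{ineqB} is $1.125f_{j+1}(2)^2+O(1/L)$.

We add twice \eqref{ineqA} to \eqref{ineqB}, keep only $k\le4$, and average over $j=1,\dots,L$. Replacing $f_{j+1}(2)^2$ by $f_j(2)^2$ changes the average by $O(1/L)$. Let
\[
q_k(x)=2p_k(1)(x-1)^2+p_k(2)(x-3.5)^2 .
\]
Letting $L\to\infty$, we obtain
\[
5.25\rho\ge q_0(0)+q_1(0)+\min_x\{q_2(x)+1.125x^2\}+\min_xq_3(x)+\min_xq_4(x).
\]
The first two terms add up to $4e^{-1}+36.75e^{-2}>6.44$. For the others we use
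\[
\min_x\sum_iw_i(x-x_i)^2=\frac{\sum_{i<l}w_iw_l(x_i-x_l)^2}{\sum_iw_i}.
\]
The three minima are
\begin{align*}
\frac{12.5e^{-3}+1.125e^{-1}+27.5625e^{-2}}{e^{-1}+2e^{-2}+1.125}&>2.70,\\
\frac{6.25}{3e+0.75e^2}>0.45,\qquad\frac{6.25}{12e+1.5e^2}&>0.14 .
\end{align*}
Therefore $\rho>9.73/5.25>1.85$. \qed

\subsection{The i.i.d.\ model}

Suppose that estimators with $MSE\le1.85R_n^*$ for all finitely supported distributions on $[0,\infty)$ exist for infinitely many $n$. Given a profile $\nu$, let $r_1=nv$ with probability $\nu(v)/n$, and $r_1=0$ otherwise. Then $\mu=T(\nu)$, and the cutoff $nc$ shows that $R_n^*\le R(\nu,c)$. By Jensen's inequality, we may average each estimator over permutations of the sample, which makes it a function of the counts. The counts are multinomial and their probabilities tend to the Poisson ones. The diagonal argument of Lemma \ref{lem.red} gives \eqref{limit} with $\rho=1.85$, contradicting Section B.2. \qed

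\section{Other sampling schemes}

\subsection{Negatively correlated designs}

First let the residuals be non-negative, and take $c$, $g_j$ and $h_j$ from \eqref{Rstar}. Let $K$ be a sampled unit with the largest $z_j$, with $g_K=0$ if $s$ is empty. The error is $X_1+X_2-X_3$, where
\[
X_1=\sum_{j\in U}\Big(\frac{I_j}{\pi_j}-1\Big)o_jg_j,\qquad
X_2=\sum_{j\in s,\,j\ne K}h_j,\qquad
X_3=g_K+\sum_{j\in U-s}o_jh_j .
\]
Since the covariances of the $I_j$ are non-positive, $EX_1^2\le\sum o_jg_j^2$. Since $h_j^2\le h_jh_K$ on $s$,
\[
EX_2^2\le\sum_{i\ne j}\pi_{ij}h_ih_j\le\Big(\sum_j\pi_jh_j\Big)^2\le c^2 .
\]
Also $X_2\ge0$ and $0\le X_3\le2c$, so $E(X_2-X_3)^2\le5c^2$. The Minkowski and Cauchy--Schwarz inequalities give
\[
MSE(\hat Y^{ad})\le\Big\{\Big(\sum o_jg_j^2\Big)^{1/2}+\sqrt5\,c\Big\}^2\le6R^* .
\]
For residuals of both signs, we use $E(e_+-e_-)^2\le2Ee_+^2+2Ee_-^2$. \qed

\subsection{Independent and identically distributed residuals}

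We may assume that $E(r_1^-)^2<\infty$, as otherwise $R_n^*=\infty$. Fix $c$, and put $\sigma_c^2=\var(\min(r_1,c))$ and $b=E(r_1-c)^+$.

\medskip\noindent\textit{First bound.}
Let $p(x)=P(r_1>x)$ and let $N_x$ be the number of observations greater than $x$. Then
\[
\tilde r-\mu=\int_{\mathbb R}\xi_x\,dx,\qquad \xi_x=\frac{(N_x-1)^+}{n-1}-p(x).
\]
For $x\ge x'$, write $p=p(x)\le q=p(x')$. We expand $(n-1)\xi_x=(N_x-np)-(I_{\{N_x\ge1\}}-p)$ and use
\begin{align*}
\mathrm{cov}(N_x,N_{x'})&=np(1-q),\\
\mathrm{cov}(N_x,I_{\{N_{x'}\ge1\}})&=np(1-q)^n,\\
\mathrm{cov}(N_{x'},I_{\{N_x\ge1\}})&=np(1-q)(1-p)^{n-1}.
\end{align*}
This gives
\[
(n-1)^2E[\xi_x\xi_{x'}]=(1-q)\big[(n-1)p\{1-(1-q)^{n-1}\}+P(N_x\ge2)\big].
\]
As $P(N_x\ge2)\le\min\{np/2,\,n(n-1)p^2/2\}$, it follows that
\[
E[\xi_x\xi_{x'}]\le A_1\frac{p(1-q)}n,\qquad E\xi_x^2\le A_2p^2,
\]
with $A_1=\frac{n(3n-2)}{2(n-1)^2}$ and $A_2=\frac{3n-2}{2(n-1)}$.

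Hoeffding's formula states that $\sigma_c^2$ is the integral of $\min(p,q)\{1-\max(p,q)\}$ over $x,x'<c$. Hence $\int_{-\infty}^c\xi_xdx$ has mean square at most $A_1\sigma_c^2/n$. By Minkowski's inequality, $\int_c^\infty\xi_xdx$ has mean square at most $A_2b^2$. Therefore
\[
E(\tilde r-\mu)^2\le(A_1+A_2)(\sigma_c^2/n+b^2),
\]
and minimizing over $c$ gives the first bound.

\medskip\noindent\textit{Second bound.}
Let $\gamma\ge0$ be non-increasing and integrable on $(0,\infty)$, and let $\Gamma(w)=\int_0^w\gamma$. For every $c'\ge0$,
\begin{multline}\label{cont}
\int_0^\infty\big\{(1-e^{-w})\gamma^2(w)+e^{-w}\Gamma^2(w)\big\}dw\\
\le2.05\Big[\int_0^\infty\min(\gamma,c')^2+\Big\{\int_0^\infty(\gamma-c')^+\Big\}^2\Big].
\end{multline}
For a step function with bounded support, this is the limit of $M(z)\le2.05R^*$ with $o_k=o\to0$ and $z_k=\gamma(ko)$, followed by integration by parts. The general case follows by monotone convergence.

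Write $r_j=Q(W_j)$, with $Q$ non-increasing and $W_j$ i.i.d.\ uniform on $(0,1)$. Let $a=\mu-b\le c$, $z=Q-a$ and $Z(u)=\int_0^uz^+$. The minimum of the $W_j$ has density $n(1-u)^{n-1}$. Given that it equals $u$, the other $n-1$ variables are i.i.d.\ uniform on $(u,1)$. The conditional variance of $\tilde r$ is thus at most $\int_u^1z^2/\{(n-1)(1-u)\}$. Its conditional bias is $-\int_0^u(Q-\mu)/(1-u)$, which lies between $-Z(u)/(1-u)$ and $0$.

Put $m=n-3\ge1$. Since $(1-u)^{n-2}\le(1-u)^m\le e^{-mu}$, Fubini's theorem gives
\[
E(\tilde r-\mu)^2\le\frac n{m^2}\int_0^1(1-e^{-mu})z^2(u)\,du+n\int_0^1e^{-mu}Z^2(u)\,du .
\]
We apply \eqref{cont} with $\gamma(w)=z^+(w/m)/m$ on $(0,m)$, extended by zero, and $c'=(c-a)/m$. Then $\Gamma(w)=Z(w/m)$ on $(0,m)$, and
\begin{align*}
E(\tilde r-\mu)^2&\le\frac n{m^2}\int_0^1(z^-)^2+2.05\,\frac nm\Big\{\frac1m\int_0^1\min(z^+,c-a)^2+b^2\Big\}\\
&\le2.05\,\frac{n^2}{m^2}\Big(\frac{\sigma_c^2}n+b^2\Big),
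\end{align*}
because the two integrals add up to $\sigma_c^2$. Minimizing over $c$ completes the proof of Theorem \ref{th.iid}. \qed

\end{document}
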